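# Determining the Phase of a Superconducting Gap with EELS at Arbitrary Energy Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative phase of the gap at two Fermi-surface points controls a step in the off-specular electron energy loss spectrum. It is shown that the phase can be obtained when this step is unresolved or absent. The quantity to measure is the ratio of the Laplace transforms of the superconducting and normal spectra, in which the resolution function cancels. For a gap small compared with the bandwidth, this ratio is a weighted sum of scalar products of Green functions. The formula holds at any temperature below $T_c$, with screening, final-state interactions, impurities and strong coupling. Two inversions follow. For a BCS gap, one momentum transfer determines both gap magnitudes and the cosine of the relative phase in each of any number of overlapping channels with different pairs of magnitudes. For a frequency-dependent gap with a node or a nontrivial rotational symmetry, short momentum transfers determine the anomalous Green function around a convex Fermi surface. A test on $\mathrm{Bi_2Sr_2CaCu_2O_8}$ is described.

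---

Pairing states with the same excitation energies can differ in the phase of the gap, and that phase remains hard to measure as a function of momentum [1]. Flatté [2], extending a proposal for phonon linewidths [3], showed how off-specular electron energy loss spectroscopy (EELS) could measure it. A momentum transfer $\mathbf Q$ selects two points on a two-dimensional Fermi surface. At the threshold for creating quasiparticles there, the spectrum jumps by

$$\frac{\pi}{2}\cos^2\frac{\phi}{2} \tag{1}$$

times its normal-state value, where $\phi$ is the relative phase of the two gaps.

Equation (1) describes the bare polarization of undamped quasiparticles, and its use requires a resolution well below the gap. When several pairs of points contribute, each jump is also multiplied by an unknown share of the normal-state signal. Later work examined threshold singularities [4], resonances produced by interactions [5], and the same coherence factors in x-ray scattering [6]. Momentum-resolved EELS has matured [7], and the cuprate gap has been detected in the x-ray charge response [8]. These analyses distinguish pairing states by comparison with spectra calculated for trial gaps. Tunneling methods reach the phase through impurities or coherent tips [9].

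This paper replaces the threshold rule with a formula that can be inverted, and proves the inversion unique. Several ingredients are borrowed:

- Laplace transforms, and their ratios, remove the instrument function in x-ray Thomson scattering [10].
- Products of energy-integrated Green functions describe tunnel junctions [11] and underlie strong-coupling phonon self-energies [12].
- The treatment of vertices follows ideas of Migdal and Leggett [13].
- Inversions for the anomalous propagator have been proposed for photoemission and junction data [14].

To my knowledge, the interacting limit formula for the ratio (Result 1) and its inversions (Results 2 and 3) are new.

Set $\hbar=k_B=1$. In single-scattering theory [15] the recorded spectrum at fixed $\mathbf Q$ is

$$I(\omega)=\kappa\int r(\omega-\omega')\,S(\omega')\,d\omega' .$$

Here $S$ is the structure factor of the potential through which the beam couples to the conduction electrons, $\kappa$ is a kinematic factor, and $r\ge0$ is the resolution function. Neither $\kappa$ nor $r$ need be known. They must be the same at the superconducting temperature $T$ and at a reference temperature $T'>T_c$, and $\int r(\omega)e^{-\omega\tau}d\omega$ must be finite. For $0<\tau<1/T'$ define

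$$\mathcal L(\tau)=\int_{-\infty}^{\infty}I(\omega)e^{-\omega\tau}d\omega,\qquad 
R(\mathbf Q,\tau)=\left[\frac{T'\sin\pi T\tau}{T\sin\pi T'\tau}\right]^2\frac{\mathcal L_T(\tau)}{\mathcal L_{T'}(\tau)} . \tag{2}$$

The transform of a convolution is a product, so $\kappa$ and $r$ cancel exactly in $R$.

Now the model will be specified. Energies are in units for which the band obeys $|\varepsilon_{\mathbf k}|\le1$. The small parameter $\lambda$ is the ratio of the superconducting energy scale to the band scale, and $T$ and $T'$ are fixed multiples of $\lambda$. The limit $\lambda\to0$ is the one in which Eq. (1) is derived.

(i) The band is smooth and even, with nonzero velocity on the Fermi surface. There are finitely many points $\mathbf k_j$ for which both $\mathbf k_j$ and $\mathbf k_j'=\mathbf k_j+\mathbf Q$ lie on the Fermi surface. The velocities $\mathbf v_j$ and $\mathbf v_j'$ at these points are not parallel. This excludes $\mathbf Q=0$, the $2k_F$ lines and nesting.

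(ii) The singlet Nambu propagator at Matsubara frequency $\omega_n$ is

$$G^{-1}=i\tilde\omega-\varepsilon_{\mathbf k}\sigma_3-\sigma_1\,\mathrm{Re}\,\Phi+\sigma_2\,\mathrm{Im}\,\Phi,$$

with $\tilde\omega=\omega_n+\lambda h_0(\mathbf k,\omega_n/\lambda)$ and $\Phi=\lambda h(\mathbf k,\omega_n/\lambda)$. The function $h_0$ is real and odd in frequency, with $\omega_nh_0\ge0$, and $h$ is even in frequency. Both are bounded, continuous and even in $\mathbf k$, and together they form a causal self-energy. Otherwise they are arbitrary. The BCS case is $h_0=0$, $\Phi=\Delta_{\mathbf k}$. At $T'$, $h=0$ and $h_0$ may differ from its value at $T$.

(iii) Let $V_\alpha(\mathbf k)$ be finitely many continuous Nambu vertices. Each is either a *charge vertex*, proportional to $\sigma_3$, or a combination of $\sigma_0,\sigma_1,\sigma_2$. At bosonic frequency $\nu$, the matrix $\Pi_{\alpha\beta}(\nu)$ is the bubble

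$$-T\sum_n\int\frac{d^2k}{(2\pi)^2}\,\mathrm{tr}\big[V_\alpha^\dagger\, G(\mathbf k+\mathbf Q,\omega_n+\nu)\,V_\beta\, G(\mathbf k,\omega_n)\big]$$

together with all ladders of a retarded interaction $W$. This interaction is independent of $\nu$. It is bounded at all momenta by a function $\bar W$ of the frequency transfer with $T\sum\bar W=O(\lambda)$. Born impurity scattering and the exchange of a boson of energy $O(\lambda)$ satisfy this condition.

Static interactions of any strength form a Hermitian matrix $U$ and are summed to all orders:

$$\chi(\nu)=u^\dagger\,\Pi\,(1+U\Pi)^{-1}u . \tag{3}$$

This covers Coulomb screening and finite-range forces in both the particle-hole and pair channels. The vector $u$ describes the beam. It has only charge components, because the beam acts as a potential. Charge conservation and time-reversal invariance prevent $U$ from connecting charge vertices to the others. The surface enters only through $\kappa$, $u$ and $U$.

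(iv) The state is stable. That is, $1+U\Pi_0$ is invertible, where $\Pi_0$ is the static bubble of the free band at zero temperature, and $\chi$ has the usual representation

$$\chi(\nu)=\int_0^{1/T}e^{i\nu\tau}C(\tau)\,d\tau,\qquad C(\tau)=\int S(\omega)e^{-\omega\tau}d\omega,\qquad S\ge0 .$$

The answer involves the normal and anomalous Green functions integrated over band energy. Normalized so that $g=1$ and $f=0$ in the normal state, they are

$$g(\mathbf k,\tau)=\sin(\pi T\tau)\sum_n\frac{\tilde\omega\,\sin\omega_n\tau}{\sqrt{\tilde\omega^2+|\Phi|^2}},\qquad 
f(\mathbf k,\tau)=\sin(\pi T\tau)\sum_n\frac{\Phi\,\cos\omega_n\tau}{\sqrt{\tilde\omega^2+|\Phi|^2}} . \tag{4}$$

The sums are taken in the Abel sense. By their spectral representations, both functions are analytic for $0<\tau<1/T$, and $g>0$.

**Result 1.** *Define the dressed vertex by $m(\mathbf k)\sigma_3=\sum_\alpha[(1+U\Pi_0)^{-1}u]_\alpha V_\alpha(\mathbf k)$. Let $\gamma_j=|m(\mathbf k_j)|^2/(2\pi|\mathbf v_j\times\mathbf v_j'|)$, and suppose the $\gamma_j$ are not all zero. Then, as $\lambda\to0$ at fixed $\lambda\tau$,*

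$$R(\mathbf Q,\tau)\;\to\;\sum_jp_j\Big\{g(\mathbf k_j,\tau)\,g(\mathbf k_j',\tau)+\mathrm{Re}\big[f(\mathbf k_j,\tau)f^*(\mathbf k_j',\tau)\big]\Big\},\qquad p_j=\frac{\gamma_j}{\sum_i\gamma_i}. \tag{5}$$

The points $\mathbf k_j$ and $-\mathbf k_j-\mathbf Q$ give the same bracket, and together they will be called a *channel*. With one channel the weights drop out, and with them all dependence on $u$ and $U$.

The derivation has four steps. Throughout, $\nu$ is a fixed multiple of $2\pi T$, $\Lambda=\ln(1/\lambda)$, $\varepsilon'=\varepsilon_{\mathbf k+\mathbf Q}$, and $c$ denotes constants independent of $\lambda$.

The first step bounds $\Pi$. Since $|\tilde\omega|\ge|\omega_n|$, we have $\|G\|\le(\omega_n^2+\varepsilon^2)^{-1/2}$. The ratio $|\omega_n+\nu|/|\omega_n|$ is bounded above and below. The resolvent identity therefore gives

$$\|G(\omega_n+\nu)-G(\omega_n)\|+\|G-G_{\rm free}\|\le\frac{c\lambda}{\omega_n^2+\varepsilon^2}. \tag{6}$$

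By (i), the zone is covered by finitely many patches in which each of $\varepsilon,\varepsilon'$ is either a coordinate or bounded away from zero. Hence, for $s,s'\in\{1,2\}$,

$$\int\frac{d^2k}{(\omega_n^2+\varepsilon^2)^{s/2}(\omega_n^2+\varepsilon'^2)^{s'/2}}\le c\,\ell_s\ell_{s'},\qquad \ell_s=\int_{-1}^1\frac{dx}{(\omega_n^2+x^2)^{s/2}} . \tag{7}$$

At small frequency $\ell_1\sim2\ln(1/|\omega_n|)$ and $\ell_2\sim\pi/|\omega_n|$, and at large frequency $\ell_s\sim2|\omega_n|^{-s}$. Thus

$$\sup_n\ell_1=O(\Lambda),\quad T\sum_n\ell_1^2=O(1),\quad T\sum_n\ell_2=O(\Lambda),\quad T\sum_n\ell_1\ell_2=O(\Lambda^2).$$

Let $\Pi_T$ be the static bubble of the free band at temperature $T$. By Eqs. (6) and (7), the bubble without ladders differs from $\Pi_T$ by $O(\lambda\Lambda^2)$.

Each rung of a ladder adds a factor of at most $c\,T\sum\bar W\sup\ell_1^2=O(\lambda\Lambda^2)$, so the ladder series converges. Changing $\nu$ to zero in one pair of propagators replaces $\ell_1^2$ by $c\lambda\ell_1\ell_2$ there. Summing the other frequencies from the two ends toward that pair shows that this costs one more factor $O(\lambda\Lambda^2)$. Consequently

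$$\Pi(\nu)=\Pi_T+O(\lambda\Lambda^2), \tag{8}$$

and the ladders contribute only $O(\lambda^2\Lambda^4)$ to $\Pi(0)-\Pi(\nu)$.

The second step treats $U$. The matrix $\Pi_T$ is Hermitian and tends to $\Pi_0$ by dominated convergence. It does not connect charge vertices to the others: the traces with $\sigma_1$ and $\sigma_2$ vanish, and the trace with $\sigma_0$ is odd in $\omega_n$. So $\tilde u=(1+U\Pi_T)^{-1}u$ has only charge components, and its vertex tends uniformly to $m\sigma_3$. Equations (3) and (8) give

$$\begin{aligned}\chi(0)-\chi(\nu)&=u^\dagger[1+\Pi(\nu)U]^{-1}[\Pi(0)-\Pi(\nu)][1+U\Pi(0)]^{-1}u\\
&=\tilde u^\dagger[\Pi(0)-\Pi(\nu)]\,\tilde u+O(\lambda^2\Lambda^4).\end{aligned} \tag{9}$$

The third step evaluates the remaining bubble. Put

$$D=\tilde\omega^2+|\Phi|^2+\varepsilon^2,\qquad \mathbf A=(\tilde\omega,\mathrm{Re}\,\Phi,\mathrm{Im}\,\Phi)/D,\qquad B=\varepsilon/D .$$

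Then $-\mathrm{tr}[\sigma_3G'\sigma_3G]=2(\mathbf A\cdot\mathbf A'-BB')$, where primes refer to $(\mathbf k+\mathbf Q,\omega_n+\nu)$. Each component is even or odd in $\omega_n$, so the bubble is even in $\nu$. Let $\delta$ denote the increment from $\omega_n$ to $\omega_n+\nu$. The difference of bubbles in Eq. (9) is then

$$T\sum_n\int\frac{d^2k}{(2\pi)^2}|m|^2\big[\delta\mathbf A(\mathbf k)\cdot\delta\mathbf A(\mathbf k+\mathbf Q)-\delta B(\mathbf k)\,\delta B(\mathbf k+\mathbf Q)\big],$$

where $m$ stands for the vertex of $\tilde u$ until the limit is taken.

By Eq. (6), the bracket is at most $c\lambda^2/[(\omega_n^2+\varepsilon^2)(\omega_n^2+\varepsilon'^2)]$. Patches that contain no $\mathbf k_j$ contribute $O(\lambda^2\Lambda)$. Near $\mathbf k_j$, use $\varepsilon/\lambda$ and $\varepsilon'/\lambda$ as coordinates. The same bound is then integrable and summable uniformly in $\lambda$. Dominated convergence allows $m$, $h_0$, $h$ and the Jacobian $1/|\mathbf v\times\mathbf v'|$ to be evaluated at the crossing.

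The integrals now factorize. We have $\int\delta B\,d\varepsilon=0$ and $\int\mathbf A\,d\varepsilon=\pi\hat{\mathbf A}$, where $\hat{\mathbf A}$ is the unit vector along $\mathbf A$. Therefore

$$\chi(0)-\chi(\nu)=\frac\pi2\sum_j\gamma_j\,T\sum_n\delta\hat{\mathbf A}(\mathbf k_j)\cdot\delta\hat{\mathbf A}(\mathbf k_j')+o(\lambda). \tag{10}$$

The last step passes to imaginary time. Write $(\mathcal G,\mathcal F)=(g,f)\,\pi T/\sin\pi T\tau$. Then

$$\pi T\sum_n\delta\hat{\mathbf A}\,e^{-i\omega_n\tau}=(e^{i\nu\tau}-1)(-i\mathcal G,\mathrm{Re}\,\mathcal F,\mathrm{Im}\,\mathcal F).$$

Parseval's identity turns Eq. (10) into

$$\int_0^{1/T}(1-e^{i\nu\tau})\,C\,d\tau=\int_0^{1/T}(1-\cos\nu\tau)\,C_\infty\,d\tau+o(\lambda),\qquad 
C_\infty=\frac1\pi\sum_j\gamma_j\big[\mathcal G_j\mathcal G_j'+\mathrm{Re}\,\mathcal F_j\mathcal F_j'^*\big],$$

where $C_\infty$ is symmetric about $\tau=1/2T$.

Second differences in $\nu$ give the Fourier coefficients of the positive measure $\lambda^{-1}(1-\cos2\pi T\tau)\,C\,d\tau$. In the variable $\lambda\tau$, every coefficient converges to that of the same expression with $C_\infty$. The measure therefore converges weakly.

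Since $S\ge0$, the function $C$ is nonnegative and convex. Such functions with bounded local integrals are locally equicontinuous. Hence $(C-C_\infty)/\lambda^2\to0$ uniformly on closed subintervals.

At $T'$ the same argument applies with the same $\gamma_j$. There $\hat{\mathbf A}=(\mathrm{sgn}\,\omega_n,0,0)$ whatever the self-energy, so $C_\infty=\pi^{-1}(\pi T'/\sin\pi T'\tau)^2\sum_j\gamma_j$. Substitution in Eq. (2) gives Eq. (5). From here on, $R$ denotes this limit. ∎

Consider first a BCS gap, and write $a=|\Delta|$. With $n_F$ the Fermi function,

$$\begin{aligned}\mathcal G&=aK_1(a\tau)+2\int_a^\infty\frac{E\,n_F(E)\sinh E\tau}{\sqrt{E^2-a^2}}\,dE,\\
\mathcal F&=\Delta\Big[K_0(a\tau)-2\int_a^\infty\frac{n_F(E)\cosh E\tau}{\sqrt{E^2-a^2}}\,dE\Big].\end{aligned} \tag{11}$$

For $\tau<1/2T$ the last bracket is positive, so $f$ has the phase of the gap.

As a check, let $T\to0$ for one channel with magnitudes $a,b$ and relative phase $\phi$. Then $R/\tau^2$ is the Laplace transform of

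$$\theta(\omega-a-b)\int_a^{\omega-b}\frac{E(\omega-E)+ab\cos\phi}{\sqrt{E^2-a^2}\,\sqrt{(\omega-E)^2-b^2}}\,dE .$$

This jumps by $\pi\sqrt{ab}\cos^2(\phi/2)$ at threshold, where its normal-state value is $a+b$. Equation (1) is the special case $a=b$.

The general BCS spectrum is a mixture of channels with unknown weights. The mixture can always be decomposed.

**Result 2.** *Let the gap be of BCS form, and let channel $j$ have weight $p_j>0$, gap magnitudes $a_j,b_j$ and relative phase $\phi_j$. The number of channels is finite but unknown. At any $T<T_c$, the function $R(\mathbf Q,\tau)$ at one $\mathbf Q$, on any interval of $\tau$, determines:*

- *every unordered pair $\{a,b\}$ with $ab>0$ that occurs;*
- *the total weight of the channels with that pair;*
- *their weighted mean of $\cos\phi_j$.*

*In particular, if the pairs are distinct, each $\cos\phi_j$ is determined, even when thresholds coincide.*

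No more phase information is present, since Eq. (5) depends on the $\phi_j$ only through these means.

For the proof, form $J(\tau)=(\pi T/\sin\pi T\tau)^2R$. The thermal integrals in Eq. (11) are analytic for $|\tau|<1/T$. The functions $K_0(a\tau)+I_0(a\tau)\ln\tau$ and $K_1(a\tau)-I_1(a\tau)\ln\tau$ are meromorphic. Hence

$$J=H\ln^2\tau+H_1\ln\tau+H_0,$$

with coefficients meromorphic in that disk, and

$$H(\tau)=\sum_jp_ja_jb_j\big[I_1(a_j\tau)I_1(b_j\tau)+\cos\phi_j\,I_0(a_j\tau)I_0(b_j\tau)\big]. \tag{12}$$

Values on an interval fix the analytic continuation of $J$. The second difference of the branches reached by circling the origin zero, one and two times is $2(2\pi i)^2H$. So the data determine $H$, from which the thermal factors have disappeared.

Neumann's addition theorem [16] states that

$$I_0(\rho\tau)=\sum_{l=-\infty}^\infty I_l(a\tau)I_l(b\tau)e^{il\vartheta},\qquad \rho^2=a^2+b^2+2ab\cos\vartheta .$$

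Taking its $l=0$ and $l=1$ Fourier components gives

$$H=\sum_{n\ge0}\frac{\mu_n\tau^{2n}}{4^n\,n!^2},\qquad \mu_n=\sum_jp_ja_jb_j\int_0^\pi\frac{d\vartheta}{\pi}(\cos\vartheta+\cos\phi_j)\,\rho_j^{2n}.$$

The $\mu_n$ are therefore known. For large $z$, sum the geometric series and use $\int_0^\pi d\vartheta/(x-y\cos\vartheta)=\pi/\sqrt{x^2-y^2}$ together with $\sum_jp_j=1$. The result is

$$1+2\sum_{n\ge0}\frac{\mu_n}{z^{n+1}}=\sum_jp_j\,\frac{z-a_j^2-b_j^2+2a_jb_j\cos\phi_j}{\sqrt{[z-(a_j+b_j)^2][z-(a_j-b_j)^2]}} . \tag{13}$$

A channel with $a_jb_j=0$ contributes a constant. Every other channel has two distinct branch points, and these determine $\{a_j,b_j\}$.

Suppose two sets of channels gave the same function (13), and subtract. Square roots with different pairs of branch points acquire different patterns of signs under loops around those points. Distinct sign characters are linearly independent. The linear numerator of each square root must therefore vanish separately in the difference.

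In either set, the slope of that numerator is the total weight of the pair, which is positive. Its constant term then gives the mean of $\cos\phi_j$. The two sets thus agree in all three respects. ∎

The BCS form is not needed when the momentum transfer has a single channel. For such a transfer $\mathbf k'-\mathbf k$, write $R(\mathbf k,\mathbf k')$ and suppress $\tau$. Equation (5) becomes a scalar product:

$$R(\mathbf k,\mathbf k')=\mathbf w(\mathbf k)\cdot\mathbf w(\mathbf k'),\qquad \mathbf w=(g,\mathrm{Re}\,f,\mathrm{Im}\,f). \tag{14}$$

**Result 3.** *Let the self-energy be any of those allowed by (ii).*

*(a) If $\Phi$ vanishes at $\mathbf k_0$ for all frequencies, and the three transfers below each have one channel, then*

$$\mathrm{Re}\big[f(\mathbf k)f^*(\mathbf k')\big]=R(\mathbf k,\mathbf k')-R(\mathbf k,\mathbf k_0)\,R(\mathbf k',\mathbf k_0). \tag{15}$$

*(b) Let the Fermi surface be one closed curve of nonvanishing curvature, along which $g$ and $f$ are real-analytic. Suppose that there is a node as in (a), or that a lattice rotation leaves $\tilde\omega$ unchanged and multiplies $\Phi$ by a constant other than 1. Then, for any $Q_0>0$, the values of $R$ at $|\mathbf Q|<Q_0$ determine $g$ and $f$ on the whole Fermi surface at each $\tau$. The only ambiguities are a common phase factor of $f$ and its complex conjugation.*

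For (a), Eq. (4) gives $\mathbf w(\mathbf k_0)=(1,0,0)$, whatever the damping at the node. Thus $R(\mathbf k,\mathbf k_0)=g(\mathbf k)$, and Eq. (15) follows from Eq. (14).

For (b), a strictly convex closed curve meets a sufficiently short translate of itself transversally at exactly two points. These are $\mathbf k$ and $-\mathbf k-\mathbf Q$, so every short transfer has one channel.

Cover the curve by overlapping short arcs. On each arc the data give all scalar products, those with $\mathbf k=\mathbf k'$ by continuity. This fixes the vectors $\mathbf w$ on the arc up to an orthogonal transformation. By analyticity, the vectors on any overlap span the same space as those on the whole curve. The transformations on neighboring arcs can therefore be matched, and $\mathbf w(\mathbf k)\cdot\mathbf w(\mathbf k')$ becomes known for all pairs of points.

If there is a node, part (a) gives $g$. Otherwise, average the scalar product over the images of $\mathbf k'$ under the rotation. The constant multiplying $\Phi$ is a root of unity other than 1, so the $f$ term cancels. This leaves $g(\mathbf k)g(\mathbf k')$, which fixes $g$ because $g>0$.

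Subtraction now gives all scalar products of the planar vectors $(\mathrm{Re}\,f,\mathrm{Im}\,f)$. These determine the vectors up to a rotation and a reflection. ∎

Both ambiguities leave Eq. (5) unchanged, so they cannot be removed. Result 3 gives the absolute value of the winding number of a nodeless $f$, but not its handedness.

For a real gap, analyticity in $\tau$ reduces the ambiguity to one overall sign. Inverting the series (4) then yields the signed Eliashberg gap function $\omega_n\Phi/\tilde\omega$ at every Fermi-surface point and every Matsubara frequency. A retarded, nodeless gap with the full lattice symmetry is not covered by Result 3.

The cost of poor resolution is easy to estimate. For Poisson counts, the variance of the estimator of $\mathcal L(\tau)$ is $\mathcal L(2\tau)$, which is finite for $\tau<1/2T'$. A Gaussian resolution function of standard deviation $\sigma$ multiplies $\mathcal L(\tau)$ by $e^{\sigma^2\tau^2/2}$. At fixed flux it therefore multiplies the relative variance by $e^{\sigma^2\tau^2}$.

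At low temperature, with $x=|\Delta|\tau$, Eq. (11) gives $g=xK_1(x)$ and $|f|=xK_0(x)$. The phase signal $|f|^2$ is largest near $x=0.6$. There a resolution as poor as $\sigma=|\Delta|$, which erases the step, raises the required counts by only $e^{0.36}\approx1.4$.

These results have limits. They hold to leading order in $\lambda$ within the model (i)–(iv), and no numerical error bound at finite $\lambda$ is given. Perfect momentum resolution is assumed. The elastic line and phonon losses must be subtracted, and neither their noise nor their interference with the electronic continuum is included. Result 2 establishes uniqueness only, and separating many similar channels from noisy data will be ill-conditioned. Equation (15) needs no fitting.

The paper closes with two measurements on $\mathrm{Bi_2Sr_2CaCu_2O_8}$, idealized as having a single band. The transfer $0.5(\pi,\pi)$ proposed in Ref. [2] has three channels. For a BCS gap with distinct pairs of magnitudes, Result 2 determines their three phases without knowledge of the weights and without resolved thresholds.

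A simpler test uses two points $\mathbf k$ and $\mathbf k'$ that are mirror images across the nodal point $\mathbf k_0$. Take $\mathbf Q_1=\mathbf k'-\mathbf k$ and $\mathbf Q_2=\mathbf k-\mathbf k_0$. Since $g(\mathbf k)=g(\mathbf k')$, Eq. (15) reduces to

$$R(\mathbf Q_1,\tau)-R(\mathbf Q_2,\tau)^2=\mp|f(\mathbf k,\tau)|^2 . \tag{16}$$

The upper sign holds for a $d_{x^2-y^2}$ gap. The lower sign holds for a gap with the same node and no sign change. This is true for every self-energy allowed by (ii). For a BCS gap at low temperature and $x=0.6$, tabulated Bessel functions give $R(\mathbf Q_2)^2=0.61$, while $R(\mathbf Q_1)$ is $0.39$ in the first case and $0.83$ in the second.

For orientation, model the Fermi surface as a circle of radius $0.86\pi$ about $(\pi,\pi)$. The choice $\mathbf Q_1=0.25(\pi,-\pi)$ places $\mathbf k$ about $12^\circ$ from the node, and both transfers then have one channel. A maximum gap $\Delta_0=35$ meV gives $|\Delta_{\mathbf k}|\approx14$ meV and $\tau\approx0.04\ \mathrm{meV}^{-1}$. This is below $1/2T'$ for $T'=100$ K. With $v\approx2$ eV Å, the expansion parameter $\Delta_0/vQ_2$ is about $0.1$. The normal-state charge response near optimal doping is anomalous [17], so the model is more plausible for overdoped samples.
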